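\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dimM}{\overline{\dim}_M}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\newcommand{\ifu}[1]{\mathbf 1_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
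\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Rectifiability of model sets]{On rectifiability of model sets with regular windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes, Kelly and Weiss proved that a Euclidean model set is bi-Lipschitz equivalent to a lattice if the boundary of its window does not have full Minkowski dimension and if a Diophantine condition holds. We determine which arithmetic condition is really needed. To an aperiodic cut-and-project scheme of physical dimension $d\ge2$ and internal dimension~$m$ we attach an exponent~$\tau$, which is read off from the gaps of the dual model sets. The boundary dimensions of the windows with non-rectifiable model set then have infimum $m-\min\{\tau,1\}$. In particular, the conclusion of Haynes, Kelly and Weiss holds if and only if $\tau=0$. For all $d,m\ge2$ we also construct non-rectifiable model sets whose window is a smoothly embedded ball. Such examples exist for every value $\tau>1$ and for no value $\tau<1$.
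\end{abstract}

\subjclass[2020]{52C23 (primary), and 11K60, 51F30 (secondary)}
\keywords{model set, bi-Lipschitz equivalence, dual model set, Poisson summation formula}

\maketitle

\section{Background and overview}

Rectifiability is the question whether a point set can be turned into a lattice with bounded distortion. A model set is built from a lattice and a window, and the answer may depend on the arithmetic of the former and on the geometry of the latter. Our aim is to find the exact trade-off between the two.

\subsection{Rectifiable point sets}

We write $B(x,r)$ for a closed Euclidean ball, and $B_r=B(0,r)$. A \emph{Delone set} is a uniformly discrete and relatively dense subset of~$\R^d$.

\begin{defi}[Rectifiability]
Let $K\ge1$. A Delone set $\Lambda\subset\R^d$ is \emph{$K$-rectifiable} if there is a bijection $f:\Lambda\to\Z^d$ such that
\[
K^{-1}|x-x'|\le|f(x)-f(x')|\le K|x-x'|\qquad(x,x'\in\Lambda)\,.
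\]
It is \emph{rectifiable} if it is $K$-rectifiable for some~$K$.
\end{defi}

On the line every Delone set is rectifiable. For $d\ge2$ this fails, by work of Burago and Kleiner \cite{BK98} and of McMullen \cite{McM98}. The standard sufficient condition is due to Burago and Kleiner \cite{BK02} in the plane, and to Aliste-Prieto, Coronel and Gambaudo \cite{ACG13} in general.

\begin{fact}[Burago--Kleiner criterion]\label{fact:BK}
Let $\Lambda\subset\R^d$ be a Delone set. Assume that for some $D>0$
\[
\sum_{j=1}^\infty\ \sup_Q\,\bigl|2^{-jd}\card(\Lambda\cap Q)-D\bigr|<\infty\,,
\]
where $Q$ runs through the axis-parallel cubes of side~$2^j$. Then $\Lambda$ is rectifiable. \qed
\end{fact}

\subsection{Model sets and the question of Burago and Kleiner}

A \emph{cut-and-project scheme} $(\R^d,\R^m,\cL)$, where $m\ge1$, is given by a lattice $\cL\subset\R^d\times\R^m$ which projects injectively to~$\R^d$ and densely to~$\R^m$, see \cite{BG13}. We call the scheme \emph{aperiodic} if $\cL$ also projects injectively to~$\R^m$. It is \emph{complete} if both projections are injective with dense image. A \emph{window} is a bounded set $W\subset\R^m$ with nonempty interior. Its \emph{model set}
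\[
\Lambda_W=\{x:(x,y)\in\cL\text{ for some }y\in W\}
\]
is a Delone set. The window is \emph{regular} if $\vol(\partial W)=0$.

\begin{defi}[$s$-regular window]
Let $0<s\le1$. A window $W$ is \emph{$s$-regular} if there is a constant~$C$ such that $\vol(\partial W+B_\delta)\le C\delta^s$ for $0<\delta\le1$.
\end{defi}

Denote upper Minkowski dimension by $\dimM$. Every window has $\dimM\partial W\ge m-1$. An $s$-regular window has $\dimM\partial W\le m-s$, and a window with $\dimM\partial W<m-s$ is $s$-regular. Windows with smooth boundary are $1$-regular.

Burago and Kleiner \cite{BK02} proved rectifiability for $(d,m)=(2,1)$, an interval window and a Diophantine slope, and they raised the question for general cut-and-project sets. Haynes, Kelly and Weiss \cite[Thm.~1.1]{HKW14} treated all dimensions and all windows with $\dimM\partial W<m$. They assume a Diophantine condition of polynomial type, which holds for almost every slope. Finer discrepancy estimates were found by Koivusalo and Lagac\'e \cite{KL24}. Accounts of the problem are given in \cite[Sec.~2.8.2]{Ad16} and \cite[Sec.~7]{SS26}.

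Very recently, Haynes obtained two results for $(d,m)=(2,1)$. In \cite{Ha26a} he constructed a non-rectifiable model set whose window has countable boundary. In \cite{Ha26b} he showed that finite unions of intervals yield rectifiable sets for all slopes. Two questions remain. For which schemes does the theorem of Haynes, Kelly and Weiss hold? And does a smooth window make arithmetic assumptions superfluous in higher codimension, as it does for planes in~$\R^3$? We give a full answer to the first question and a negative answer to the second.

\subsection{The dual gap and the main results}

Let $\cL_0$ be the dual lattice, which consists of all $(\xi,\eta)\in\R^d\times\R^m$ such that $\spr\xi x+\spr\eta y\in\Z$ for every $(x,y)\in\cL$. A band of frequencies $B_{1/r}\subset\R^d$ acts as a window in the dual scheme. It produces the \emph{dual model set} $\{\eta:(\xi,\eta)\in\cL_0,\ |\xi|\le1/r\}$.

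\begin{defi}[Dual gap and resonance exponent]
The \emph{dual gap} at scale~$r$ and the \emph{resonance exponent} of the scheme are
\[
q(r)=\min\bigl\{|\eta|:(\xi,\eta)\in\cL_0\setminus\{0\},\ |\xi|\le1/r\bigr\}\,,\qquad
\tau=\limsup_{r\to\infty}\frac{\log\log r}{\log q(r)}\in[0,\infty]\,.
\]
\end{defi}

Equivalently, $\tau$ is the infimum of all $t>0$ such that $|\xi|\ge\exp(-|\eta|^t)$ whenever $(\xi,\eta)\in\cL_0$ and $|\eta|$ is large. Under the Diophantine condition of \cite{HKW14}, the dual gap grows at least like a power of~$r$, and hence $\tau=0$.

\begin{theorem}[Regularity versus resonance]\label{thm:main}
Let $(\R^d,\R^m,\cL)$ be a cut-and-project scheme with $d\ge2$, and let $0<s\le1$.
\begin{enumerate}
\item If $\tau<s$, then $\Lambda_W$ is rectifiable for every $s$-regular window~$W$.
\item If $\tau>s$, if $s<m$ and if the scheme is aperiodic, then there is a compact $s$-regular window~$W$, equal to the closure of its interior, such that $\Lambda_W$ is not rectifiable.
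\end{enumerate}
\end{theorem}

\begin{cor}[Critical boundary dimension]\label{cor:dim}
For every aperiodic cut-and-project scheme with $d\ge2$ we have
\[
\inf\bigl\{\dimM\partial W: W\text{ is a regular window and }\Lambda_W\text{ is not rectifiable}\bigr\}=m-\min\{\tau,1\}\,.
\]
In particular, all windows with $\dimM\partial W<m$ yield rectifiable model sets if and only if $\tau=0$.
\end{cor}

By Theorem~\ref{thm:main}~(i), smooth windows yield rectifiable sets when $\tau<1$. This exponent cannot be improved.

\begin{theorem}[Smooth windows]\label{thm:smooth}
Let $(\R^d,\R^m,\cL)$ be a cut-and-project scheme with $d,m\ge2$ and $\tau>1$. Assume that for some $A\ge1$
\begin{equation}\label{eq:D}
|y|\ge(2+|x|)^{-A}\qquad\text{for all }(x,y)\in\cL\setminus\{0\}\,.
\end{equation}
Then there is a window $W$ with $C^\infty$ boundary, diffeomorphic to a closed ball, such that $\Lambda_W$ is not rectifiable. Complete schemes satisfying \eqref{eq:D} exist for all $d,m\ge2$ and every prescribed value $\tau\in(1,\infty]$.
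\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] Part (i) of Theorem~\ref{thm:main} follows the pattern of \cite{BK02,HKW14,KL24}: a discrepancy estimate is fed into Fact~\ref{fact:BK}. The new content lies in the matching converse~(ii) and in Theorem~\ref{thm:smooth}. The first non-rectifiable example with a regular Euclidean window is that of \cite{Ha26a}. Our results say, for each given scheme, how small the boundary in such an example can be.
\item[(ii)] The assumption $s<m$ only excludes $s=m=1$. In that case $s$-regular windows are finite unions of intervals, and (ii) is false for $d=2$ by \cite{Ha26b}.
\item[(iii)] We do not decide the borderline case $\tau=s$. We also do not know whether \eqref{eq:D} can be weakened to aperiodicity in Theorem~\ref{thm:smooth}.
\end{itemize}
\end{remark}

\subsection{Method and outline}

We use the principle behind the work of Matei and Meyer \cite{MM10} and of Richard and Schumacher \cite{RS20} on sampling and interpolation. The Poisson Summation Formula turns a question about a model set and a frequency band into a question about the dual model set of that band. In the sampling estimates of \cite[Secs.~4, 5]{RS20}, the decisive quantity is the gap of a dual model set around the origin. Here we let the band shrink. If the gap is wide, then all sufficiently regular windows are evenly visited. If the gap is narrow, then the internal coordinates of a huge patch cluster near a few hyperplanes. We can then prescribe many points of that patch at a very small cost in the size of $\partial W$. The idea of writing a non-rectifiable pattern into a window, without control of the boundary, appears in Weiss's contribution to \cite{Ad16}.

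Section~\ref{sec:gap} collects properties of the dual gap. Section~\ref{sec:count} contains the counting estimates and the proof of Theorem~\ref{thm:main}~(i). In Section~\ref{sec:obst} we show that a free choice of points from a set of small density~$a$ can obstruct rectifiability within about $1/a$ dyadic scales, up to logarithmic factors. Theorem~\ref{thm:main}~(ii) and Corollary~\ref{cor:dim} are proved in Section~\ref{sec:nonrect}, and Theorem~\ref{thm:smooth} in Section~\ref{sec:smooth}.

We write $X\lesssim Y$ if $X\le CY$ for some constant~$C$, whose admissible dependence is specified in each proof.

\section{Gaps of dual model sets}\label{sec:gap}

\subsection{Resonant vectors}

The function $q$ is non-decreasing, and it is finite by Minkowski's theorem. Since $\cL$ projects densely to~$\R^m$, no nonzero point of~$\cL_0$ has $\xi=0$. As $\cL_0$ is discrete, it follows that $q(r)\to\infty$. For large~$r$, we call $b=(\xi,\eta)\in\cL_0$ a \emph{resonant vector at scale~$r$} if it attains the minimum defining~$q(r)$. Such a vector is primitive in~$\cL_0$, and it satisfies
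\begin{equation}\label{eq:confine}
\dist(\spr\eta y,\Z)\le|x|/r\qquad\text{for all }(x,y)\in\cL\,.
\end{equation}

We will need scales at which the gap is small, but was not much smaller at a far lower scale.

\begin{lemma}[Choice of scales]\label{lem:scales}
Let $0<s'<\tau$, $N>1$ and $0<\gamma<1$. Then there are arbitrarily large~$r$ such that
\[
\log r\ge q(r)^{s'}\qquad\text{and}\qquad q(r^{1/N})\ge q(r)^\gamma\,.
\]
\end{lemma}

\begin{proof}
Fix $s''\in(s',\tau)$ and take $r_0$ large with $\log r_0\ge q(r_0)^{s''}$. Define $r_{k+1}=r_k^{1/N}$, and let $k_*$ be the least integer with $\gamma^{k_*}\log q(r_0)<1$. Then $N^{k_*}\le(\log\log r_0)^C$, with $C$ independent of~$r_0$. For $0\le k\le k_*$ and large~$r_0$ we thus have
\[
\log r_k\ge(\log r_0)^{s'/s''}\ge q(r_0)^{s'}\ge q(r_k)^{s'}\,.
\]
In particular all these $r_k$ are large, so that $\log q(r_{k_*})\ge1$. Hence the inequality $\log q(r_{k+1})<\gamma\log q(r_k)$ fails for some $k<k_*$. Take $r=r_k$.
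\end{proof}

\subsection{Schemes with prescribed exponent}

The following lemma proves the last sentence of Theorem~\ref{thm:smooth}. We write $\|\cdot\|$ for the distance to the integer lattice.

\begin{lemma}\label{lem:examples}
Let $d,m\ge2$ and $\tau_0\in(0,\infty]$. Then there is a complete cut-and-project scheme $(\R^d,\R^m,\cL)$ which satisfies \eqref{eq:D} and $\tau=\tau_0$.
\end{lemma}

\begin{proof}
Choose an irrational number $\beta$ whose continued fraction denominators $Q_n$ satisfy $\log\log Q_{n+1}/\log Q_n\to\tau_0$. We have $\|Q_n\beta\|<1/Q_{n+1}$, and $\|l\beta\|\ge1/(2Q_{n+1})$ for $0<l<Q_{n+1}$. Therefore
\begin{equation}\label{eq:beta}
\limsup_{l\to\infty}\frac{\log\log(1/\|l\beta\|)}{\log l}=\tau_0\,.
\end{equation}
Let $\alpha$ be an $m\times d$ matrix with first row $(\beta,0,\dots,0)$. By the Borel--Cantelli lemma, for almost every choice of the other rows there is $c>0$ such that
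\begin{equation}\label{eq:BC}
\|\alpha n\|\ge c|n|^{-d-1}\quad(n\in\Z^d\setminus\{0\})\,,\qquad
\|\alpha^Tl\|\ge c|l|^{-m-1}\quad(l\in\Z^m\setminus\Z e_1)\,.
\end{equation}
For a $d\times m$ matrix $B$, consider the lattice
\[
\cL=\{(n+By,y):y=\alpha n+k,\ n\in\Z^d,\ k\in\Z^m\}\,.
\]
Its dual is $\cL_0=\{(\xi,l-B^T\xi):\xi=p-\alpha^Tl,\ p\in\Z^d,\ l\in\Z^m\}$. The first bound in \eqref{eq:BC} gives \eqref{eq:D}, and hence injectivity of the projection to~$\R^m$. The second bound and \eqref{eq:beta} show that no nonzero dual vector has $\xi=0$, so that this projection is dense. They also show $\tau=\tau_0$. Finally, for almost every~$B$, no nonzero vector of~$\cL$ has $x=0$ and no nonzero vector of~$\cL_0$ has $\eta=0$. The projection to~$\R^d$ is then injective and dense.
\end{proof}

\section{Point counting by Poisson summation}\label{sec:count}

\subsection{A wide gap implies equidistribution}

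It is important for Section~\ref{sec:smooth} that the constants below do not depend on the lattice.

\begin{lemma}[Counting lemma]\label{lem:count}
Let $\cL'$ be a lattice in $\R^d\times\R^k$, where $k\ge1$. Let $T,h>0$, and assume that the dual lattice has no nonzero point $(\xi,\eta)$ with $|\xi|\le1/T$ and $|\eta|<h$. Let $V\subset\R^k$ be bounded and measurable, and put
\[
E=\int_{\R^k}\bigl(1+h\dist(y,\partial V)\bigr)^{-k-1}\dd y\,.
\]
Then for every shift $z$ and every cube $Q\subset\R^d$ of side $S\ge T$ we have
\begin{equation}\label{eq:count}
\left|\frac{\card\bigl((\cL'+z)\cap(Q\times V)\bigr)}{\dens(\cL')\,S^d}-\vol V\right|\le C\Bigl(\frac TS\vol V+E\Bigr)\,.
\end{equation}
If $V$ is a ball of radius $u\ge C_0/h$ and if $S\ge C_0T$, then the above cardinality is at least $\frac12\dens(\cL')S^d\vol V$. The constants $C$ and $C_0$ depend on $d$ and $k$ only.
\end{lemma}

\begin{proof}
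Implied constants depend on $d$ and~$k$. After rescaling both factors we may assume $T=h=1$. Fix a Schwartz function $\kappa\ge0$ on $\R^{d+k}$ with $\int\kappa=1$ and $\kappa(0)>0$, whose Fourier transform is supported in the open unit ball. For $t\ge1$ and any point~$p$, only the zero frequency contributes to the Poisson Summation Formula, and we get
\begin{equation}\label{eq:PSF}
\sum_{l\in\cL'+z}\kappa\bigl((p-l)/t\bigr)=t^{d+k}\dens(\cL')\,.
\end{equation}
Thus a ball of radius $t\ge1$ contains $\lesssim t^{d+k}\dens(\cL')$ points of $\cL'+z$. As $\kappa$ decays rapidly, summation over dyadic shells yields
\[
\sum_{l\in\cL'+z,\ |p-l|\ge t}\kappa(p-l)\lesssim\dens(\cL')(1+t)^{-d-k-2}\qquad(t\ge0)\,.
\]
Put $Z=Q\times V$. By \eqref{eq:PSF} with $t=1$ we have
\[
\card\bigl((\cL'+z)\cap Z\bigr)-\dens(\cL')\vol Z=\int\sum_{l\in\cL'+z}\bigl(\ifu Z(l)-\ifu Z(p)\bigr)\kappa(p-l)\dd p\,.
\]
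A nonzero term has $|p-l|\ge\dist(p,\partial Z)$. The modulus of the right hand side is therefore
\[
\lesssim\dens(\cL')\int\bigl(1+\dist(p,\partial Z)\bigr)^{-d-k-2}\dd p\,.
\]
Now $\partial Z\subset(\partial Q\times\overline V)\cup(\overline Q\times\partial V)$. The first set contributes $\lesssim S^{d-1}(\vol V+E)$ to the integral, and the second contributes $\lesssim S^dE$. This proves \eqref{eq:count}. For a ball of radius $u\ge1$ we have $E\lesssim\vol V/u$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Implied constants depend on $\cL$ and~$W$. We have $\vol(\partial W+B_\delta)\lesssim\delta^s$ for $\delta\le1$, and $\vol(\partial W+B_\delta)\lesssim\delta^m$ for $\delta\ge1$. Summing over dyadic shells around $\partial W$, we get $E\lesssim h^{-s}$ for $V=W$ and $h\ge1$. Apply Lemma~\ref{lem:count} with $S=2^j$, $T=2^{j/2}$ and $h=q(T)$. For large~$j$ and every cube $Q$ of side~$2^j$ this gives
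\[
\bigl|2^{-jd}\card(\Lambda_W\cap Q)-\dens(\cL)\vol W\bigr|\lesssim2^{-j/2}+q(2^{j/2})^{-s}\,.
\]
Choose $t\in(\tau,s)$. Then $q(r)\ge(\log r)^{1/t}$ for large~$r$, so that the right hand side is $\lesssim j^{-s/t}$. This is summable, and Fact~\ref{fact:BK} applies.
\end{proof}

\subsection{Equidistribution inside a resonant layer}

The next lemma is used for smooth windows only. Let $m\ge2$, and let $b=(\xi,\eta)$ be a resonant vector. As $b$ is primitive, it splits $\cL$ into nonempty \emph{layers}
\[
\cL^{(k)}=\{(x,y)\in\cL:\spr\xi x+\spr\eta y=k\}\qquad(k\in\Z)\,.
\]
We write $y'$ for the orthogonal projection of $y\in\R^m$ to the hyperplane~$\eta^\perp$.

\begin{lemma}[Counting in a layer]\label{lem:layer}
Let $b$ be resonant at scale~$r$, and put $q=q(r)$. Assume that $2\sqrt q\le T\le r/2$, that $T\ge C_0$ and that $q(T)\ge q^{3/4}$. Let $V\subset\eta^\perp$ be a ball of radius~$\rho$, where $\rho(q^{1/4}-1)\ge C_0$. Then for every $k\in\Z$ and every cube $Q\subset\R^d$ of side $S=T^3$ we have
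\[
\card\{(x,y)\in\cL^{(k)}:x\in Q,\ y'\in V\}\ge\frac{\dens(\cL)\vol_{m-1}V}{2q}\,S^d\,.
\]
Here $C_0$ is the constant of Lemma~\ref{lem:count} for internal dimension $m-1$.
\end{lemma}

\begin{proof}
The linear map $(x,y)\mapsto(x,y',\spr\xi x+\spr\eta y)$ multiplies volumes by~$q$. Hence $(x,y)\mapsto(x,y')$ maps each layer bijectively onto a translate of a lattice $\cL'\subset\R^d\times\eta^\perp$ of density $\dens(\cL)/q$.

Since $\cL^{(0)}$ is a direct summand of~$\cL$, every homomorphism $\cL^{(0)}\to\Z$ is given by some $b_1=(\xi_1,\eta_1)\in\cL_0$. Put $t=\spr{\eta_1}\eta/q^2$. For $(x,y)\in\cL^{(0)}$ we have
\[
\spr{\xi_1}x+\spr{\eta_1}y=\spr{\xi_1-t\xi}x+\spr{\eta_1-t\eta}{y'}\,.
\]
So every point of the dual lattice of~$\cL'$ has the form $b_1-tb$.

Assume that $b_1-tb\ne0$ and $|\xi_1-t\xi|\le T^{-2}$. Dirichlet's theorem provides integers $1\le n\le\sqrt q$ and~$l$ with $|nt-l|\le q^{-1/2}$. The vector
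\[
(\xi_2,\eta_2)=nb_1-lb=n(b_1-tb)+(nt-l)b
\]
lies in $\cL_0$, and it is nonzero because $b_1\notin\R b$. It satisfies $|\xi_2|\le\sqrt q\,T^{-2}+1/r\le1/T$. Therefore
\[
q^{3/4}\le q(T)\le|\eta_2|\le\sqrt q\,\bigl(|\eta_1-t\eta|+1\bigr)\,.
\]
We may thus apply Lemma~\ref{lem:count} to $\cL'$, with $T^2$ in place of~$T$ and with $h=q^{1/4}-1$.
\end{proof}

\section{Obstructions from sets of small density}\label{sec:obst}

\subsection{Statement and discussion}

Let $d\ge2$. For small $a>0$ we define
\[
\eps=a^2\,,\qquad n=\lceil a^{-1}\log(1/a)\rceil\,,\qquad M(a)=\eps^{-(2d+3)n}\,.
\]
With a constant $C$ depending only on~$d$, we then have
\begin{equation}\label{eq:M}
\log M(a)\le Ca^{-1}\log^2(1/a)\,.
\end{equation}

\begin{prop}[Finite obstruction]\label{prop:obst}
For $d\ge2$ and $K\ge1$ there is $a_0=a_0(d,K)>0$ with the following property. Let $0<a<a_0$, $S\ge1$ and $R=M(a)S$. Let $X,Y\subset B_{3R}$ be disjoint sets such that distinct points of $X\cup Y$ have distance at least~$1/K$. Assume that every axis-parallel cube of side~$S$ in $B_{3R}$ contains at least $aS^d$ points of~$Y$.

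Then there is a subset $Y'\subset Y$ such that no Delone set $\Lambda$ which meets every ball of radius~$K$ and satisfies $\Lambda\cap B_{3R}=X\cup Y'$ is $K$-rectifiable.
\end{prop}

\begin{remark}
The strategy is that of Burago and Kleiner \cite{BK98}: one places oscillating densities along thin tubes at many scales and examines a segment of nearly maximal stretch. Quantitative and discrete versions appear in \cite{CN16,DKK18,DK23}. For the sharp exponent in Theorem~\ref{thm:main}, each generation of tubes has to increase the stretch by an amount linear in~$a$. We achieve this by using tubes in all directions. Near maximality of the stretch then controls a row of the derivative as well as a column.
\end{remark}

In the rest of this section, constants depend only on $d$ and~$K$, and $a$ is small in terms of $d$ and~$K$.

\subsection{Construction of the subset}

Put $\ell_0=R$. For $1\le i\le n$ define
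\[
w_i=\eps^{2d}\ell_{i-1}\,,\qquad p_i=\eps w_i\,,\qquad t_i=\eps p_i\,,\qquad\ell_i=\eps t_i\,.
\]
Then $\ell_n=S\ge1$. Choose a maximal set $\mathcal N$ of unit vectors such that $|\nu\pm\nu'|\ge\eps$ for distinct $\nu,\nu'\in\mathcal N$. It has $\lesssim\eps^{1-d}$ elements.

For $\nu\in\mathcal N$, consider the lines of direction~$\nu$ through the points of a square grid of spacing $\eps\ell_{i-1}$ in~$\nu^\perp$. Surround each line by an infinite prism whose cross section is a cube of side~$w_i$. These prisms are the \emph{tubes of generation~$i$}. Parallel tubes of the same generation are disjoint. Cut every tube into consecutive open cubes of side~$w_i$. Such a cube is called \emph{free} if it lies in $B_{3R}$ and meets no other tube of generation~$i$. Free cubes of the same generation are pairwise disjoint.

Let $P$ be a free cube of generation~$i$ and direction~$\nu$. Take a smooth function $\chi_P$ with compact support in~$P$ such that $0\le\chi_P\le1$ and $|\nabla\chi_P|\lesssim1/w_i$, and such that $\chi_P=1$ on the concentric cube of half the side. Define
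\[
\psi_P(x)=\pm\chi_P(x)\sin\bigl(2\pi\spr\nu x/p_i\bigr)\,,
\]
with the sign chosen such that $\sum_{x\in X}\psi_P(x)\ge0$. We let $Y'$ consist of those $x\in Y$ which lie in some free cube and satisfy $\psi_P(x)>0$, where $P$ is the free cube of latest generation containing~$x$.

\begin{lemma}\label{lem:lower}
There is $c>0$ such that every free cube $P$ of generation~$i$ satisfies
\[
\sum_{x\in X\cup Y'}\psi_P(x)\ge c\,a\,w_i^d\,.
\]
\end{lemma}

\begin{proof}
Let $Y_P$ be the set of points of $Y\cap P$ which lie in a tube of later generation. A point of $(Y\cap P)\setminus Y_P$ belongs to~$Y'$ exactly if $\psi_P$ is positive there. Hence the sum is at least
\[
\sum_{x\in Y}\max\{\psi_P(x),0\}-\card Y_P\,.
\]
As $S\le\eps^2p_i$, the set $\{\psi_P\ge1/2\}$ contains $\gtrsim(w_i/S)^d$ disjoint axis-parallel cubes of side~$S$. So the first term is $\gtrsim aw_i^d$.

Let $j>i$. Since $\eps\ell_{j-1}\le w_i$, the number of tubes of generation~$j$ meeting~$P$ is $\lesssim\eps^{1-d}(w_i/(\eps\ell_{j-1}))^{d-1}$. Since $w_j\ge1$, each of them contains $\lesssim w_iw_j^{d-1}$ points of $Y\cap P$. The product of these two bounds is $\eps^{2(d-1)^2}w_i^d\le\eps^2w_i^d$. Thus $\card Y_P\lesssim n\eps^2w_i^d$, and $n\eps^2/a\to0$ as $a\to0$.
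\end{proof}

\subsection{Proof of the proposition}

Let $\Lambda$ be as in Proposition~\ref{prop:obst}, and assume that $f:\Lambda\to\Z^d$ is a $K$-bi-Lipschitz bijection. By Kirszbraun's theorem \cite[2.10.43]{Fe69}, we can extend $f$ and $f^{-1}$ to $K$-Lipschitz maps $f,g:\R^d\to\R^d$. Since $\Lambda$ meets every ball of radius~$K$, we have
\begin{equation}\label{eq:coarse}
|g(f(x))-x|\lesssim1\,,\qquad|f(g(z))-z|\lesssim1\qquad(x,z\in\R^d)\,.
\end{equation}
We will find a free cube which violates Lemma~\ref{lem:lower}.

\smallskip\noindent\emph{Step 1: a generation where the stretch hardly grows.}
Put $\rho_0=R$ and $\rho_i=\rho_{i-1}+\ell_{i-1}$, so that $\rho_n\le3R$. The numbers
\[
\sigma_i=\max\Bigl\{\frac{|f(x)-f(x')|}{|x-x'|}:x,x'\in B_{\rho_i},\ |x-x'|\ge\ell_i\Bigr\}
\]
satisfy $0\le\sigma_0\le\dots\le\sigma_n\le K$. Hence $\sigma_i\le\sigma_{i-1}+K/n$ for some $i\ge1$. We fix this~$i$ and abbreviate $\ell=\ell_{i-1}$, $w=w_i$, $p=p_i$ and $t=t_i$.

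Let $F$ be the convolution of~$f$ with a standard non-negative mollifier supported in~$B_t$. Then $|F-f|\le Kt$, $\|DF\|\le K$ and $\|D^2F\|\lesssim1/t$, where $\|DF\|$ is the operator norm. If $x\in B_{\rho_{i-1}+\ell/2}$ and $v$ is a unit vector, then $|F(x+\ell_iv)-F(x)|\le\sigma_i\ell_i$. As $\ell_i=\eps t$, Taylor's formula gives
\begin{equation}\label{eq:norm}
\|DF\|\le\sigma:=\sigma_i+C\eps\qquad\text{on }B_{\rho_{i-1}+\ell/2}\,.
\end{equation}

\smallskip\noindent\emph{Step 2: a free cube of nearly maximal stretch.}
Subdividing an extremal segment, we find $x,x'\in B_{\rho_{i-1}}$ and a unit vector~$u$ such that
\[
\ell\le|x'-x|\le2\ell\,,\qquad\spr{f(x')-f(x)}u=\sigma_{i-1}|x'-x|\,.
\]
After possibly exchanging $x$ and $x'$ and changing the sign of~$u$, the direction of $x'-x$ is within~$\eps$ of some $\nu\in\mathcal N$. Hence a tube of generation~$i$ and direction~$\nu$ contains a row $\Sigma$ of consecutive cubes whose two end faces lie within distance $C\eps\ell$ of $x$ and $x'$, respectively. In particular $\Sigma\subset B_{\rho_{i-1}+\ell/2}$. Integrating along lines parallel to~$\nu$, we see that the mean of $\spr{\partial_\nu F}u$ over~$\Sigma$ is at least $\sigma_{i-1}-C\eps$. By \eqref{eq:norm}, the function
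\[
\Delta=\sigma-\spr{\partial_\nu F}u
\]
is non-negative on~$\Sigma$. Its mean over~$\Sigma$ is at most $K/n+C\eps\lesssim1/n$.

The row $\Sigma$ has $\gtrsim\eps^{-2d}$ cubes. It is met by $\lesssim\eps^{2-2d}$ other tubes of generation~$i$. Each of these makes an angle $\gtrsim\eps$ with~$\nu$, and so it meets $\lesssim1/\eps$ cubes of~$\Sigma$. Thus at least half of the cubes of~$\Sigma$ are free. One of the free cubes, say~$P$, satisfies
\begin{equation}\label{eq:deficit}
\int_P\Delta\dd x\lesssim w^d/n\,.
\end{equation}

\smallskip\noindent\emph{Step 3: the Jacobian does not oscillate on~$P$.}
Choose orthonormal coordinates in the source and in the target such that $\nu$ and $u$ are the first basis vectors. This changes $\det DF$ at most by a sign. Write
\[
DF=\begin{pmatrix}\sigma-\Delta&v_1^T\\ v_2&J\end{pmatrix},
\]
where $J$ is the derivative of $\widetilde F=(F_2,\dots,F_d)$ with respect to $\widetilde x=(x_2,\dots,x_d)$. By \eqref{eq:norm}, both the first row and the first column have length at most~$\sigma$ on~$P$. Hence $|v_1|^2\le2\sigma\Delta$ and $|v_2|^2\le2\sigma\Delta$. This yields
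\begin{equation}\label{eq:det}
\det DF=(\sigma-\Delta)\det J-v_1^T\adj(J)\,v_2=\sigma\det J+O(\Delta)\qquad\text{on }P\,.
\end{equation}
Consider $I(x_1)=\int\chi_P\det J\dd\widetilde x$. The Piola identity gives
\[
\partial_1\det J=\dv_{\widetilde x}\bigl(\adj(J)\,\partial_1\widetilde F\bigr)\,.
\]
After an integration by parts in~$\widetilde x$ we obtain $|I'|\lesssim w^{d-2}$. The function $I$ is supported in an interval of length~$w$. Another integration by parts, now in~$x_1$, shows
\[
\Bigl|\int\psi_P\det J\dd x\Bigr|=\Bigl|\int I(x_1)\sin(2\pi x_1/p)\dd x_1\Bigr|\lesssim p\,w^{d-1}=\eps w^d\,.
\]
Together with \eqref{eq:deficit} and \eqref{eq:det}, we arrive at
\begin{equation}\label{eq:upper}
\Bigl|\int\psi_P\det DF\dd x\Bigr|\lesssim w^d/n\,.
\end{equation}

\smallskip\noindent\emph{Step 4: from the Jacobian back to the point set.}
By \eqref{eq:coarse}, the maps $F$ and $g$ are proper, and $|g(F(x))-x|\lesssim t$. So $g\circ F$ is properly homotopic to the identity. Multiplicativity of the degree gives $\deg F=\pm1$.

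The function $H=\psi_P\circ g$ has Lipschitz constant $\lesssim1/p$. By \eqref{eq:coarse}, both $H$ and $H\circ F-\psi_P$ are supported in balls of radius $\lesssim w$. Moreover $|H\circ F-\psi_P|\lesssim t/p=\eps$ and $1/p\le\eps$. The change of variables formula for proper smooth maps now yields
\begin{align*}
\int\psi_P\det DF\dd x&=\int(H\circ F)\det DF\dd x+O(\eps w^d)=\pm\int H\dd z+O(\eps w^d)\\
&=\pm\sum_{z\in\Z^d}H(z)+O(\eps w^d)=\pm\sum_{x\in\Lambda}\psi_P(x)+O(\eps w^d)\,.
\end{align*}
In the last equation we used that $g$ maps $\Z^d$ bijectively onto~$\Lambda$. Since $P\subset B_{3R}$, Lemma~\ref{lem:lower} and \eqref{eq:upper} imply $a\lesssim1/n\le a/\log(1/a)$. This is impossible for small~$a$, and Proposition~\ref{prop:obst} follows. \qed

\section{Non-rectifiable model sets}\label{sec:nonrect}

Both of our constructions modify an initial window $W_0$ inside disjoint balls $O_1,O_2,\dots$, which converge to a point $y_*$ that is not the internal coordinate of a point of~$\cL$. All windows will lie in a fixed ball~$\Omega$ and contain a fixed ball~$\Omega'$. Choose $K_0\ge1$ such that distinct points of $\Lambda_\Omega$ have distance at least $1/K_0$, and such that $\Lambda_{\Omega'}$ meets every ball of radius~$K_0$. Put $K_i=K_0+i$.

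At stage~$i$ we produce a window $W_i$ and a radius~$R_i$ such that $\Lambda_{W_i}\cap B_{3R_i}$ is a set $X\cup Y'$ as in Proposition~\ref{prop:obst} with $K=K_i$. The set
\[
Z_i=\{y\in\Omega:(x,y)\in\cL\text{ for some }x\in B_{3R_i}\}
\]
is finite and does not contain~$y_*$. We always choose $O_i$ disjoint from $Z_1,\dots,Z_{i-1}$. Later stages then leave earlier patches unchanged. So the model set of the limiting window is not $K_i$-rectifiable for any~$i$, which means that it is not rectifiable.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Implied constants depend on $\cL$, $s$ and~$\Omega$, but not on the stage. Fix $s'\in(s,\tau)$, $\gamma\in(s/m,1)$ and $N$ with $(N-3)(m-s)\ge3d+1$. Let $W_0$ be a closed ball, and take $y_*\notin W_0$.

\smallskip\noindent\emph{The inductive step.}
Assume that $W_{i-1}$ is a finite union of closed balls with $y_*\notin W_{i-1}$. Choose an open ball $O_i\subset B(y_*,2^{-i})$ whose closure avoids $y_*$, the set $W_{i-1}$, and all earlier $O_j$ and~$Z_j$. Take $r$ from Lemma~\ref{lem:scales}, as large as needed below, and put
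\[
q=q(r)\,,\qquad T=r^{1/N}\,,\qquad S=T^2\,.
\]
Let $U$ be the ball concentric with $O_i$ whose radius $u$ is given by $u^m=2^{-i}q^{-s}$. For large~$r$ we have $U\subset O_i$. Moreover
\[
uq\ge u\,q(T)\ge2^{-i}q^{\gamma-s/m}\,,
\]
and the right hand side tends to infinity with~$r$. By Lemma~\ref{lem:count}, every cube of side~$S$ contains at least $aS^d$ points of~$\Lambda_U$, where $a=\frac12\dens(\cL)\vol U$. For large~$r$ we have $a<a_0(d,K_i)$. Since $\log T\ge q^{s'}/N$ and $s'>s$, the estimate \eqref{eq:M} also gives $M(a)\le T$. Thus $R=R_i=M(a)S$ satisfies $R\le T^3$.

Apply Proposition~\ref{prop:obst} to the disjoint sets $X=\Lambda_{W_{i-1}}\cap B_{3R}$ and $Y=\Lambda_U\cap B_{3R}$. Let $V\subset U$ be the set of internal coordinates of the points of~$Y'$, and define
\[
W_i=W_{i-1}\cup(V+B_\rho)\,,\qquad0<\rho\le\min\{R/r,\ 1/q,\ 2^{-i}R^{-d}\}\,.
\]
By aperiodicity, distinct points of~$\cL$ have distinct internal coordinates. So for small~$\rho$ we have $V+B_\rho\subset O_i$ and $\Lambda_{W_i}\cap B_{3R}=X\cup Y'$.

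\smallskip\noindent\emph{The size of the new boundary.}
Put $E_i=\partial(V+B_\rho)$. We claim that
\begin{equation}\label{eq:Ei}
\vol(E_i+B_\delta)\lesssim2^{-i}\delta^s+\delta^m\qquad(0<\delta\le1)\,.
\end{equation}
If $\delta\ge1/q$, then the volume is $\lesssim(u+\delta)^m\lesssim2^{-i}q^{-s}+\delta^m$, and \eqref{eq:Ei} holds.

If $R/r\le\delta\le1/q$, we use a resonant vector $(\xi,\eta)$ at scale~$r$. By \eqref{eq:confine}, the set $V$ lies within distance $3R/(rq)\le\delta$ of the hyperplanes $\spr\eta y\in\Z$, whose spacing is~$1/q$. Hence $E_i+B_\delta$ lies in a ball of radius~$3u$, and within distance $3\delta$ of $\lesssim uq$ of these hyperplanes. Its volume is thus
\[
\lesssim uq\cdot u^{m-1}\delta=2^{-i}(q\delta)^{1-s}\delta^s\le2^{-i}\delta^s\,.
\]

If $\delta\le R/r$, we use $\card V\lesssim R^d$. The volume is then $\lesssim R^d(\delta^m+\rho^{m-1}\delta)$. By the choice of~$N$ we have, for large~$r$,
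\[
R^d\delta^m\le T^{3d}\,T^{(3-N)(m-s)}\delta^s\le T^{-1}\delta^s\le2^{-i}\delta^s\,.
\]
For $m=1$ the second term equals the first. For $m\ge2$ it is at most $2^{-i}\delta$, by the choice of~$\rho$. This proves \eqref{eq:Ei}.

\smallskip\noindent\emph{The limiting window.}
Let $W$ be the closure of $\bigcup_iW_i$. It is compact and equal to the closure of its interior, and it differs from $\bigcup_iW_i$ at most in the point~$y_*$. As explained above, $\Lambda_W$ is not rectifiable. We have $\partial W\subset\partial W_0\cup\{y_*\}\cup\bigcup_iE_i$. Given~$\delta$, all $E_i$ with $2^{-i}\le\delta$ lie in $B(y_*,\delta)$, and only $\lesssim\log(2/\delta)$ indices remain. Now \eqref{eq:Ei} and $s<m$ yield
\[
\vol(\partial W+B_\delta)\lesssim\delta+\delta^s+\delta^m\log(2/\delta)\lesssim\delta^s\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Let $W$ be a window with $\dimM\partial W<m-\min\{\tau,1\}$. As $\dimM\partial W\ge m-1$, we have $\tau<1$, and $W$ is $s$-regular for some $s\in(\tau,1)$. So $\Lambda_W$ is rectifiable by Theorem~\ref{thm:main}~(i). This shows that the infimum is at least $m-\min\{\tau,1\}$.

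If $\tau>0$, the reverse inequality follows from Theorem~\ref{thm:main}~(ii), by letting $s$ increase to $\min\{\tau,1\}$. If $\tau=0$, we only need one regular window with non-rectifiable model set. Repeat the above inductive step with any ball $U\subset O_i$ so small that $a<a_0(d,K_i)$. Since $q(T)\to\infty$, Lemma~\ref{lem:count} provides a suitable~$S$. The boundary of the resulting window is contained in a point and countably many spheres, so it is a null set.
\end{proof}

\section{Smooth windows}\label{sec:smooth}

We now replace the small balls by small ripples in a flat piece of the boundary. The ripples can only reach a single layer of~$\cL$, whose density is of order~$1/q$. This explains the critical exponent~$1$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The existence of the schemes was shown in Lemma~\ref{lem:examples}. Fix $s'\in(1,\tau)$. For each integer $N\ge2$, use Lemma~\ref{lem:scales} with $\gamma=3/4$ to choose $r=r_N$ such that $q=q(r)$ and $T=r^{1/N}$ satisfy
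\[
q^{(s'-1)/2}\ge N\,,\qquad\log r\ge q^{s'}\,,\qquad q(T)\ge q^{3/4}\,.
\]
Then $q\to\infty$ as $N\to\infty$, and
\begin{equation}\label{eq:T}
\log T\ge q^{(1+s')/2}\,.
\end{equation}
Let $(\xi,\eta)$ be a resonant vector at scale~$r_N$. We restrict $N$ to a subsequence along which $\eta/q$ converges to a unit vector~$\nu$.

Let $W_0$ be a convex body with $C^\infty$ boundary which contains a relatively open piece of a hyperplane with outer normal~$\nu$. As $m\ge2$, this piece is uncountable, and we can choose $y_*$ in it. We will construct diffeomorphisms $h_i$ of~$\R^m$ such that $h_i-\Id$ has compact support in~$O_i$ and
\begin{equation}\label{eq:hi}
\|h_i-\Id\|_{C^i}\le\theta\,2^{-i}\,,
\end{equation}
where $\theta>0$ is a fixed small number. We put $W_i=h_i(W_{i-1})$.

At stage~$i$, choose an open ball $O_i\subset B(y_*,2^{-i})$ of some radius~$4\rho$, centred at a point~$c$ of the flat piece. Its closure shall avoid $y_*$ and all earlier $O_j$ and~$Z_j$. We may assume that inside~$O_i$, the window $W_{i-1}$ coincides with the half-space $\spr{y-c}\nu\le0$. From now on $i$, $c$ and $\rho$ are fixed, constants may depend on them, and $N$ is a large member of our subsequence.

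\smallskip\noindent\emph{Step 1: aligning the boundary with a layer.}
Choose $k\in\Z$ such that the hyperplane $\Pi=\{y:\spr\eta y=k\}$ passes within distance $1/q$ of~$c$. The half-space $\spr{y-c}\nu\le0$ is mapped onto the half-space $\spr\eta y\le k$ by a rigid motion which tends to the identity as $N\to\infty$. Cutting off this motion near $\partial O_i$, we obtain a diffeomorphism~$h'$ such that $h'-\Id$ has compact support in~$O_i$ and tends to zero in~$C^\infty$. Inside $B(c,3\rho)$, the window $W'=h'(W_{i-1})$ coincides with the half-space $\spr\eta y\le k$.

\smallskip\noindent\emph{Step 2: choosing the points.}
Let $V\subset\eta^\perp$ be the ball of radius~$\rho$ around the projection of~$c$. For large~$N$, Lemma~\ref{lem:layer} applies by \eqref{eq:T}. Put
\[
S=T^3\,,\qquad a=\frac{\dens(\cL)\vol_{m-1}V}{2q}\,,\qquad R=R_i=M(a)S\,.
\]
For large~$N$ we have $a<a_0(d,K_i)$. Also $M(a)\le T$ by \eqref{eq:M} and \eqref{eq:T}, so that $R\le T^4$. Define
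\[
Y=\{x\in B_{3R}:(x,y)\in\cL^{(k)}\text{ for some }y\text{ with }y'\in V\}\,,\qquad X=(\Lambda_{W'}\cap B_{3R})\setminus Y\,.
\]
Denote the internal coordinate of $x\in Y$ by~$x^\star$. It satisfies
\begin{equation}\label{eq:close}
\dist(x^\star,\Pi)=\frac{|\spr\xi x|}q\le\frac{3R}{rq}<\delta_0:=T^{4-N}\,.
\end{equation}
In particular $x^\star\in B(c,2\rho)$, and hence $X\cup Y\subset\Lambda_\Omega$. Proposition~\ref{prop:obst} with $K=K_i$ now provides a subset $Y'\subset Y$.

\smallskip\noindent\emph{Step 3: adding ripples.}
By \eqref{eq:D}, the internal coordinates of the points of~$\cL$ with $|x|\le3R$ have mutual distance at least $(2+6R)^{-A}\ge\delta_1:=T^{-5A}$. Fix a smooth function~$\varphi$ which equals~$1$ on $B_{1/4}$ and is supported in $B_{1/3}$. Put $\epsilon_x=1$ for $x\in Y'$ and $\epsilon_x=-1$ for $x\in Y\setminus Y'$, and define
\[
h''(y)=y+\delta_0\,\frac\eta q\sum_{x\in Y}\epsilon_x\,\varphi\Bigl(\frac{y-x^\star}{\delta_1}\Bigr)\,.
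\]
The summands have disjoint supports inside $B(c,3\rho)$. Therefore
\[
\|h''-\Id\|_{C^i}\lesssim\delta_0\delta_1^{-i}=T^{4-N+5Ai}\to0\qquad(N\to\infty)\,.
\]
For large~$N$, the map $h_i=h''\circ h'$ is thus a diffeomorphism which satisfies \eqref{eq:hi}, and we have $\delta_0<\delta_1/4$.

For $x\in Y$, the preimage of $x^\star$ under~$h''$ is $x^\star-\epsilon_x\delta_0\eta/q$. By \eqref{eq:close}, it lies in~$W'$ exactly if $\epsilon_x=1$. The internal coordinates of all other points of~$\cL$ with $|x|\le3R$ are fixed by~$h''$. Hence $W_i=h''(W')$ satisfies $\Lambda_{W_i}\cap B_{3R}=X\cup Y'$, as required.

\smallskip\noindent\emph{Step 4: the limiting window.}
By \eqref{eq:hi}, the series $h=\Id+\sum_i(h_i-\Id)$ converges in every $C^l$~norm, and $h$ is a diffeomorphism of~$\R^m$ if $\theta$ is small. Thus $W=h(W_0)$ has $C^\infty$ boundary and is diffeomorphic to a closed ball. As the balls $O_j$ are disjoint, $W$ coincides with $W_i$ outside $\bigcup_{j>i}O_j$. By the argument at the beginning of Section~\ref{sec:nonrect}, the model set $\Lambda_W$ is not rectifiable.
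\end{proof}

\end{document}
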